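\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1}}

\title{\Large\bf Every rational number at least two is the\\ strong fractional choice number of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the values taken by the strong fractional choice number $ch_f^s(G)$. For every rational $r\ge 2$ we construct a graph $G_r$ which is $(a,b)$-choosable if and only if $\frac ab\ge r$. Hence $ch_f^s(G_r)=r$, which proves the choosability part of a conjecture of Xu and Zhu. For $r\le 3$ the graph $G_r$ is planar. The other part of the conjecture concerns the strong fractional paint number $\chi^s_{f,P}(G)$. We prove it for all rationals $r\ge\frac52$, by showing that $\chi^s_{f,P}(G_r)=r$ in this range.
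\end{abstract}

\section{Introduction}

Let $G$ be a finite graph, and let $f,g:V(G)\to\mathbb N$. Suppose each vertex $v$ has a list $L(v)$ of colours. An \emph{$(L,g)$-colouring} of $G$ picks a $g(v)$-subset of $L(v)$ for each $v$, so that adjacent vertices get disjoint sets. The graph is \emph{$(f,g)$-choosable} if such a colouring exists whenever $|L(v)|=f(v)$ for all $v$. A constant function is denoted by its value. The graph is \emph{$(a,b)$-colourable} if it has an $(L,b)$-colouring when all the lists are $\{1,\ldots,a\}$.

In the \emph{$(f,g)$-painting game}, the lists are revealed one colour at a time. Each vertex $v$ starts with $f(v)$ tokens. In a round, Lister selects a nonempty set of vertices, each of which pays a token, and Painter gives a new colour to an independent subset of this set. We let the game run until no token is left, and Painter never gives $v$ more than $g(v)$ colours. The graph is \emph{$(f,g)$-paintable} if Painter can ensure that each $v$ ends with $g(v)$ colours. Paintability implies choosability, and both are preserved when $f$ is increased. List colouring goes back to Vizing \cite{Vizing} and to Erd\H os, Rubin and Taylor \cite{ERT}, and the game to Schauz \cite{Schauz} and Zhu \cite{Zhu2009}.

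The fractional chromatic number $\chi_f(G)$ is the infimum of the ratios $\frac ab$ for which $G$ is $(a,b)$-colourable. The infimum does not change if ``colourable'' is replaced by ``choosable'' \cite{ATV} or by ``paintable'' \cite{Gutowski}. New parameters arise when all ratios above a threshold are required to work \cite{Zhu2017,XZ}.

\begin{definition}
The \emph{strong fractional choice number} and the \emph{strong fractional paint number} of $G$ are
\begin{align*}
ch_f^s(G)&=\inf\{r: G\text{ is $(a,b)$-choosable whenever }a/b\ge r\},\\
\chi_{f,P}^s(G)&=\inf\{r: G\text{ is $(a,b)$-paintable whenever }a/b\ge r\}.
\end{align*}
\end{definition}

The strong fractional choice number has been studied for planar graphs \cite{Zhu2017,XZ,HX}, series-parallel graphs \cite{LZ} and $3$-choice critical graphs \cite{XZcritical}. It was shown recently that it can exceed the choice number \cite{GX,HL}.

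Xu and Zhu \cite{XZ} proved that both parameters are always rational, and conjectured that each of them takes every rational value $r\ge2$ \cite[Conjecture 6.1]{XZ}. They verified this for $r=\frac pq$ with $\frac{2p}{2q+1}\le\lfloor\frac pq\rfloor$. These numbers form a nowhere dense set. The only ones in the interval $(2,3)$ are the values $2+\frac1q$ of the odd cycles, and the cases $\frac83$ and $\frac{11}3$ were left open. We know of no later progress on the conjecture. This paper proves the following.

\begin{theorem}\label{thm-main}
For every rational $r\ge2$ there is a graph $G_r$ with the following properties.
\begin{enumerate}
\item[(1)] If $\frac ab<r$, then $G_r$ is not $(a,b)$-colourable.
\item[(2)] If $\frac ab\ge r$, then $G_r$ is $(a,b)$-choosable.
\item[(3)] If $\frac ab\ge r\ge\frac52$, then $G_r$ is $(a,b)$-paintable.
\item[(4)] If $r\le3$, then $G_r$ is planar.
\end{enumerate}
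Consequently, $ch_f^s(G_r)=\chi_f(G_r)=r$ for all $r\ge 2$, and $\chi^s_{f,P}(G_r)=r$ for all $r\ge\frac52$.
\end{theorem}

So the strong fractional choice numbers of graphs with at least one edge are exactly the rationals $r\ge2$. For the strong fractional paint number, the conjecture remains open in the interval $(2,\frac52)$.

Section \ref{sec-basic} contains three basic lemmas. In Section \ref{sec-construct}, we construct $G_r$ for $2<r<3$, and reduce its colouring to that of a path with one duplicated vertex. In Section \ref{sec-choice}, we solve the list colouring problem for this small graph. In Section \ref{sec-paint}, we give strategies for Painter and complete the proof of Theorem \ref{thm-main}. Section \ref{sec-open} discusses what is left open.

\section{Basic lemmas}\label{sec-basic}

For integers $q>n\ge1$, let $\rho=q/n$ and
\begin{equation}\label{eq-j}
j_k=\lfloor k\rho\rfloor-\lfloor(k-1)\rho\rfloor\qquad(k=1,\ldots,n).
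\end{equation}
Then $j_k\in\{\lfloor\rho\rfloor,\lceil\rho\rceil\}$, $j_n=\lceil\rho\rceil\ge2$ and $j_1+\cdots+j_n=q$. In the constructions, $n/q$ will be the fractional part of $r$.

\begin{lemma}\label{lem-t}
If $b,e$ are positive integers with $qe\ge nb$, then there are integers $t_0,\ldots,t_n\in\{0,\ldots,e-1\}$ such that $t_0=t_n=0$ and $t_k\ge t_{k-1}+b-j_ke$ for $k=1,\ldots,n$.
\end{lemma}

\begin{proof}
Let $t_k=\lfloor ek\rho\rfloor-e\lfloor k\rho\rfloor$. Then $0\le t_k\le e-1$ and $t_0=t_n=0$. As $e\rho\ge b$, we have $\lfloor ek\rho\rfloor-\lfloor e(k-1)\rho\rfloor\ge b$, which is the required inequality.
\end{proof}

The next lemma replaces a path by a single condition at its last vertex. Extension results of this kind appear in \cite{AGT,MPZ}.

\begin{lemma}\label{lem-path}
Assume $a=2b+e$ and $0\le h\le e$. Let $P=y_0y_1\ldots y_d$ be a path with $|L(y_0)|=b+h$ and $|L(y_i)|=a$ for $i\ge1$. Then there are a set $Y\subseteq L(y_d)$ and an integer $\tau\le b$ with
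\[
|Y|=\begin{cases}b+h,&\text{if $d$ is even},\\ b+e-h,&\text{if $d$ is odd},\end{cases}
\qquad |Y|-2\tau=de+h-b,
\]
such that every $b$-subset of $L(y_d)$ with at least $\tau$ colours in $Y$ extends to an $(L,b)$-colouring of $P$.
\end{lemma}

\begin{proof}
For $d=0$, take $Y=L(y_0)$ and $\tau=b$. Assume $Y,\tau$ have been found for $y_d$. Let $Y^+$ be a subset of $L(y_{d+1})\setminus Y$ of size $a-|Y|$, and let $\tau^+=b-|Y|+\tau\le b$. Then $|Y^+|-2\tau^+=|Y|-2\tau+e$.

Suppose a $b$-set $S$ has at least $\tau^+$ colours in $Y^+$. Then $|S\cap Y|\le b-\tau^+$, so $|Y\setminus S|\ge\tau$. Also $|L(y_d)\setminus S|\ge b$, because $\tau=b$ if $d=0$ and $|L(y_d)|\ge2b$ otherwise. Thus $L(y_d)\setminus S$ has a $b$-subset with at least $\tau$ colours in $Y$, and this extends to the rest of the path.
\end{proof}

A \emph{signing} of a finite set $\Omega$ of colours is a mapping $\sigma:\Omega\to\{1,-1\}$. A \emph{partial signing} may also take the value $0$. We write $\sigma(S)=\sum_{c\in S}\sigma(c)$. The proof of the following lemma begins by cancelling colours in pairs, an idea also used in \cite{MPZ,XZcritical}.

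\begin{lemma}\label{lem-sign}
Let $Y\subseteq X$, $Y'\subseteq W$, $U$ and $U'$ be subsets of $\Omega$. Then $\Omega$ has a signing $\sigma$ with
\[
\sigma(Y),\sigma(Y')\ge-1,\qquad \sigma(X),\sigma(W)\ge-2,\qquad \sigma(U),\sigma(U')\le1.
\]
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$. A colour outside $U\cup U'$ can be given the sign $1$ and deleted. So we assume that $\Omega$ is the union of the three \emph{classes} $M_0=U\cap U'$, $M_1=U\setminus U'$ and $M_2=U'\setminus U$.

A colour has \emph{type} $(i,k)$ if it lies in exactly $i$ of the sets $Y,X$ and exactly $k$ of the sets $Y',W$. Suppose two colours $c,c'$ lie in one class, and the type of $c$ is at least that of $c'$ in both coordinates. Then we put $\sigma(c)=1$, $\sigma(c')=-1$ and delete both. So we assume that the types within each class are pairwise incomparable. Then a class has at most three colours, and if it has three, their types are $(2,0),(1,1),(0,2)$.

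We sign each class as follows.
\begin{itemize}
\item A single colour gets the sign $1$. Three colours get the signs $1,-1,1$ in the above order. Thus an odd class has sum $1$, and contributes $0$ or $1$ to each of $Y,X,Y',W$.
\item In a class of two colours, the one with the larger first coordinate gets $1$ and the other gets $-1$. Thus an even class has sum $0$. It contributes $0$ or $1$ to each of $Y,X$, and $0$ or $-1$ to each of $Y',W$.
\end{itemize}
We obtain $\sigma$ by multiplying the signs on $M_i$ by a suitable $\epsilon_i\in\{1,-1\}$.

\case{1} Each of $U,U'$ contains at most one odd class.

Take $\epsilon_i=1$ for the odd classes. Order the even classes so that those with a nonzero contribution to $Y$ are consecutive, and so are those with a nonzero contribution to $Y'$. Let $\epsilon_i$ alternate along this order. Then $\sigma(Y),\sigma(Y')\ge-1$ and $\sigma(U),\sigma(U')\le 1$. At most two even classes have the same multiplier, so $\sigma(X),\sigma(W)\ge-2$.

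\case{2} All three classes are odd.

Take $\epsilon_0=-1$ and $\epsilon_1=\epsilon_2=1$. Then $\sigma(U)=\sigma(U')=0$, and the other four sums are at least $-1$.

\case{3} $M_0$ and exactly one other class, say $M_1$, are odd.

Take $\epsilon_1=-\epsilon_0$, so that $\sigma(U)=0$ and $\sigma(U')\le1$. Then $M_0\cup M_1$ contributes $-1$, $0$ or $1$ to each of $Y,X,Y',W$. Choose $\epsilon_0$ so that its contribution to $Y$ is nonnegative. Take $\epsilon_2=-1$, so that the contribution of $M_2$ to $Y'$ is nonnegative. All the inequalities follow.
\end{proof}

\section{Constructing $G_r$ for $2<r<3$}\label{sec-construct}

For $j\ge1$, take a path $v_0v_1\ldots v_{2j+1}$ and write $x=v_j$, $u=v_{j+1}$, $w=v_{j+2}$. Let $T_j$ be obtained by adding a vertex $u'$ adjacent to $x$ and $w$. The \emph{ends} of $T_j$ are $v_0$ and $v_{2j+1}$.

Assume $r=2+\frac nq$ with $q>n\ge1$, and let $j_1,\ldots,j_n$ be given by (\ref{eq-j}). Let $H_1$ be the path $T_{j_1}-u'$. For $k\ge2$, let $H_k$ be obtained from $T_{j_k}$ and $H_{k-1}$ by identifying the two ends of $H_{k-1}$ with $u$ and $u'$, see Figure \ref{fig-H}. As $u$ and $u'$ have the same neighbours in $T_{j_k}$, it does not matter which end goes to $u$. The ends of $H_k$ are those of $T_{j_k}$. Finally, $G_r$ is obtained from $H_n$ by identifying its two ends. It is a simple graph, since $j_n\ge2$.

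\begin{figure}[htbp]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt}]
\draw[fill=gray!20] (0,0) ellipse (0.55 and 1.2);
\node at (0,0) {\small $H_{k-1}$};
\node[v,label=above:$u$] (u) at (0,1.2) {};
\node[v,label=below:$u'$] (p) at (0,-1.2) {};
\node[v,label=below:$x$] (x) at (-2,0) {};
\node[v,label=below:$w$] (w) at (2,0) {};
\node[v,label=below:$v_0$] (a) at (-5,0) {};
\node[v,label=below:$v_{2j+1}$] (b) at (4.5,0) {};
\draw (x)--(u)--(w)--(p)--(x);
\draw[dashed] (a)--node[above]{\small $j$ edges}(x);
\draw[dashed] (w)--node[above]{\small $j-1$ edges}(b);
\end{tikzpicture}
\caption{The graph $H_k$, where $j=j_k$}\label{fig-H}
\end{figure}

Adding the edges $uu'$ and $v_0v_{2j+1}$ to $T_j$ gives a subdivision of $K_4$. By induction, $H_k$ stays planar when an edge is added between its ends. Contracting this edge for $k=n$ shows that $G_r$ is planar.

The step with $j_k=1$ is the path--diamond replacement of Dvo\v r\'ak, Masa\v r\'ik, Mus\'ilek and Pangr\'ac \cite{DMMP}, and the graphs $G_{3-1/q}$ are among those studied there. For the circular chromatic number, planar graphs attaining all rationals in $[2,3]$ were found by Moser \cite{Moser}.

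\begin{lemma}\label{lem-lower}
If $G_r$ is $(a,b)$-colourable, then $\frac ab\ge r$.
\end{lemma}

\begin{proof}
Let $e=a-2b$. View an $(a,b)$-colouring of $G_r$ as a colouring $\phi$ of $H_n$. The function $D(y,z)=|\phi(y)\setminus\phi(z)|$ is symmetric and satisfies the triangle inequality. It equals $b$ if $y,z$ are adjacent, and is at most $e$ if they have a common neighbour. Let $D_k$ be its value on the ends of $H_k$, and let $D_0=0$.

In $H_k$ we have $D(x,w)\le e-D_{k-1}$. This is clear for $k=1$. For $k\ge2$ it holds because $\phi(x)\cup\phi(w)$ and $\phi(u)\cup\phi(u')$ are disjoint sets of sizes $b+D(x,w)$ and $b+D_{k-1}$.

Let $y$ be the end of $H_k$ whose index has the parity of $j_k$. Let $z$ be the other end and $z^-$ its neighbour on the path $v_0\ldots v_{2j_k+1}$. We can go from $y$ to $z^-$ in $j_k$ steps of length two, one of which is between $x$ and $w$. Hence
\[
b=D(z^-,z)\le D(z^-,y)+D(y,z)\le j_ke-D_{k-1}+D_k.
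\]
Summing over $k$ and using $D_n=0$, we get $nb\le qe$, that is, $\frac ab\ge r$.
\end{proof}

For the upper bounds when $2<r<3$, it suffices to consider
\begin{equation}\label{eq-e}
a=2b+e,\qquad 1\le e\le b.
\end{equation}
For a graph with two ends, a \emph{$t$-function} takes the value $b$ at one end, $b+t$ at the other end, and $a$ at all other vertices. On $T_j$, let $g_t(u)=b+t$ and $g_t(v)=b$ for $v\ne u$.

\begin{definition}
The graph $T_j$ is \emph{good} (respectively, \emph{online good}) for $(a,b)$ if, for all integers $t,t'$ with
\begin{equation}\label{eq-adm}
0\le t,t'\le e-1,\qquad t'\ge t+b-je,
\end{equation}
there is a $t'$-function $f$ such that $T_j$ is $(f,g_t)$-choosable (respectively, $(f,g_t)$-paintable).
\end{definition}

\begin{lemma}\label{lem-reduce}
Assume (\ref{eq-e}) and $\frac ab\ge r$. If $T_{j_1},\ldots,T_{j_n}$ are good for $(a,b)$, then $G_r$ is $(a,b)$-choosable. If they are online good, then $G_r$ is $(a,b)$-paintable.
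\end{lemma}

\begin{proof}
Take $t_0,\ldots,t_n$ from Lemma \ref{lem-t}. We show by induction that $H_k$ is $(f,b)$-choosable (respectively, paintable) for some $t_k$-function $f$. For $k=1$, this follows from the hypothesis on $T_{j_1}$ with $(t,t')=(0,t_1)$.

Assume $k\ge2$, and apply the hypothesis to $T_{j_k}$ with $(t,t')=(t_{k-1},t_k)$. We may assume that $u$ is the end of $H_{k-1}$ which needs a list of size $b+t_{k-1}$. In the list version, we colour $T_{j_k}$ first. The $b+t_{k-1}$ colours of $u$ and the $b$ colours of $u'$ then serve as the lists of the ends of $H_{k-1}$, which we colour by the induction hypothesis.

In the online version, Painter runs a game on $T_{j_k}$ and a game on $H_{k-1}$. In the second game, each of $u,u'$ counts as selected exactly when it is coloured in the first game. So they are selected $b+t_{k-1}$ and $b$ times, respectively. Painter follows the second game on $V(H_{k-1})$ and the first game elsewhere. The coloured sets are independent, and every vertex gets $b$ colours.

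As $t_n=0$, both ends of $H_n$ need only $b$ colours or tokens. In the list version, we give both ends the same $b$-subset of the list of the identified vertex. In the online version, both ends count as selected in the first $b$ rounds in which that vertex is selected. In either case the two ends get the same colours, so we obtain a colouring of $G_r$.
\end{proof}

\section{List colouring of $T_j$}\label{sec-choice}

\begin{theorem}\label{thm-good}
Assume (\ref{eq-e}). For every $j\ge2$, the graph $T_j$ is good for $(a,b)$.
\end{theorem}

\begin{proof}
Let $t,t'$ satisfy (\ref{eq-adm}). By decreasing $t'$, we may assume that $t'=\max\{0,t+b-je\}$. Let $|L(v_0)|=b$, $|L(v_{2j+1})|=b+t'$, and let all other lists have size $a$. Put
\[
s=e-t,\qquad \delta=t'-t,\qquad m=\max\{\delta,0\},\qquad \gamma=\max\{m-t,0\}.
\]
Then
\begin{equation}\label{eq-par}
\gamma\le m\le\min\{s,t'\},\qquad t+m=\max\{t,t'\}\le e-1,\qquad m+s-\gamma\le e.
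\end{equation}

Write $X,W,U,U'$ for the lists of $x,w,u,u'$. Apply Lemma \ref{lem-path} to the path from $v_0$ to $x$ and to the path from $v_{2j+1}$ to $w$. We get $Y\subseteq X$, $Y'\subseteq W$ and integers $\tau,\tau'\le b$. By (\ref{eq-adm}),
\begin{equation}\label{eq-tau}
|Y|-2\tau=je-b\ge-\delta,\qquad |Y'|-2\tau'=(j-1)e+t'-b\ge-s.
\end{equation}
Moreover, $(|Y|,|Y'|)$ is $(b,b+e-t')$ if $j$ is even, and $(b+e,b+t')$ if $j$ is odd.

We shall sign the colours, and use the positive ones on $x,w$ and the negative ones on $u,u'$. Lemma \ref{lem-sign} splits each set roughly in half. The following claim supplies the bias that is needed in addition.

\begin{claim}\label{claim-bias}
There is a partial signing $\psi$ with
\[
\psi(Y)\ge\delta,\quad\psi(Y')\ge s,\quad\psi(X),\psi(W)\ge1-e,\quad\psi(U)\le s-t,\quad\psi(U')\le e.
\]
\end{claim}

\begin{proof}
Let $Z=Y\cup Y'$. For $V\in\{U,U'\}$ and $S\subseteq Z$, let
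\[
\kappa_V(S)=|S\cap Y|+|S\cap Y'|-|S\cap V|.
\]
This is the sum of the \emph{$V$-weights} $\kappa_V(\{c\})$ of the colours $c\in S$. These weights are nonnegative integers, and a colour of weight $0$ lies in exactly one of $Y,Y'$.

If $j$ is even, then $|Z|\le a-t'$, so $|V\setminus Z|\ge t'$. If $j$ is odd, then
\begin{equation}\label{eq-kappa}
\kappa_V(Z)=t'+|V\setminus Z|.
\end{equation}
In the latter case, for each $i\le t'$ there is an $i$-subset of $Z$ of $V$-weight at least $i$, namely a set of $i$ heaviest colours.

\case{1} $|U\setminus Z|\ge t'$.

If $j$ is even, let $C'=\emptyset$ and let $B'$ be a $\gamma$-subset of $U'\setminus Z$. If $j$ is odd, let $B'=\emptyset$ and let $C'$ be a $\gamma$-subset of $Z$ with $\kappa_{U'}(C')\ge\gamma$. As $\gamma\le m\le s\le b$, there are an $m$-set $R$ and an $s$-set $R'$ with
\[
C'\cap Y\subseteq R\subseteq Y,\qquad C'\cap Y'\subseteq R'\subseteq Y'.
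\]
As $|U\setminus Y'|\ge b$, there is a $(t+m)$-subset $B$ of $U\setminus Y'$ with at least $t'$ colours outside $Z$. If $m>0$, then $|B|=t'$ and $B\cap Z=\emptyset$. If $m=0$, then $R=\emptyset$. So $B\cup B'$ is disjoint from $R\cup R'$.

Let $\psi$ be $1$ on $R\cup R'$, $-1$ on $B\cup B'$, and $0$ elsewhere. By (\ref{eq-par}),
\begin{gather*}
\psi(Y)\ge m-(t+m-t')=\delta,\qquad\psi(Y')\ge s,\\
\psi(X),\psi(W)\ge m-(t+m)-\gamma\ge1-e,\qquad\psi(U)\le m+s-(t+m)=s-t.
\end{gather*}
Finally,
\[
\psi(U')\le|C'\cap U'|+|R\setminus C'|+|R'\setminus C'|-|B'|=m+s-\kappa_{U'}(C')-|B'|\le m+s-\gamma\le e.
\]

\case{2} $|U\setminus Z|<t'$.

Now $j$ is odd and $t'>0$. Hence $j\ge3$ and $b=je+\delta\ge3e+\delta$. Let $C$ be a $t'$-subset of $Z$ with $\kappa_U(C)\ge t'$. We distinguish two situations.
\begin{enumerate}
\item[(a)] $|U'\setminus Z|\ge m$. Let $C'=\emptyset$, and let $B'$ be an $m$-subset of $U'\setminus Z$. A colour of $Z\setminus C$ is called \emph{plain} if its $U$-weight is $0$.
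\item[(b)] $|U'\setminus Z|<m$, so that $m=\delta$. Let $B'=\emptyset$, and let $C'$ be a $\gamma$-subset of $Z$ with $\kappa_{U'}(C')\ge\gamma$. A colour of $Z\setminus(C\cup C')$ is called \emph{plain} if its $U$-weight and its $U'$-weight are both $0$.
\end{enumerate}
In both situations $|C'|+|B'|\le m$. By (\ref{eq-kappa}), the number of colours of $Z$ that are not plain is at most $2t'$ in (a), and at most $2t'+\gamma+(t'+\delta-\gamma)$ in (b). Both numbers are at most $2e+t'+\delta$. Since $|Y|,|Y'|\ge b+t'\ge3e+t'+\delta$, each of $Y,Y'$ contains at least $e$ plain colours.

Let $\psi$ be $1$ on $C\cup C'$ and $-1$ on $B'$. Put $\alpha=|(C\cup C')\cap Y|$ and $\beta=|(C\cup C')\cap Y'|$. Both lie between $0$ and $t'+|C'|$, so $|\alpha-\delta|\le e$ and $|\beta-s|\le e$ by (\ref{eq-par}). We sign $|\alpha-\delta|$ plain colours of $Y$ and $|\beta-s|$ plain colours of $Y'$ so that
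\[
\psi(Y)=\delta,\qquad\psi(Y')=s.
\]
All other colours get the value $0$. Counting the negative colours outside $Y$, and those outside $Y'$, we have
\begin{align*}
\psi(X)&\ge\delta-\max\{\beta-s,0\}-|B'|\ge\delta-t'-|C'|-|B'|\ge-(t+m)\ge1-e,\\
\psi(W)&\ge s-\max\{\alpha-\delta,0\}-|B'|\ge s-t-|C'|-|B'|\ge-(t+m)\ge1-e.
\end{align*}
Plain colours have $U$-weight $0$, so
\[
\psi(U)\le\psi(U\cap Z)=\psi(Y)+\psi(Y')-\kappa_U(C\cup C')\le\delta+s-t'=s-t.
\]
In (b), the same computation gives $\psi(U')\le\delta+s-\gamma\le e$. In (a), we have $\alpha+\beta\ge t'\ge\delta$ and $\delta\le s$. So the number of positive colours is
\[
t'+\max\{\delta-\alpha,0\}+\max\{s-\beta,0\}\le t'+s,
\]
and $\psi(U')\le t'+s-m\le t+s=e$.
\end{proof}

Apply Lemma \ref{lem-sign} to the colours on which $\psi$ is $0$. Together with $\psi$, this gives a signing $\sigma$ with
\begin{gather*}
\sigma(Y)\ge\delta-1,\qquad\sigma(Y')\ge s-1,\qquad\sigma(X),\sigma(W)\ge-e-1,\\
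\sigma(U)\le e-2t+1,\qquad\sigma(U')\le e+1.
\end{gather*}
A set $S$ has $\frac12(|S|+\sigma(S))$ positive colours. By (\ref{eq-tau}), $Y$ has at least $\tau-\frac12$ positive colours, and hence at least $\tau$. In the same way, $Y'$ has at least $\tau'$ positive colours, each of $X,W$ has at least $b$ positive colours, $U$ has at least $b+t$ negative colours, and $U'$ has at least $b$ negative colours.

Colour $u$ and $u'$ with negative colours. Colour $x$ with $b$ positive colours, at least $\tau$ of them in $Y$. Colour $w$ with $b$ positive colours, at least $\tau'$ of them in $Y'$. By Lemma \ref{lem-path}, this extends to an $(L,g_t)$-colouring of $T_j$.
\end{proof}

\section{Graphs with $\chi^s_{f,P}(G)=r$ for $r\ge\frac52$}\label{sec-paint}

The \emph{rounds of a vertex} $v$ are those in which Lister selects $v$. An \emph{$(\ell,c)$-restriction} at $v$ marks at most $\ell$ rounds of $v$, and allows $v$ to be coloured in at most $c$ marked rounds. Painter knows whether a round is marked before he answers in that round.

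\begin{lemma}\label{lem-three}
Assume $v$ has $2b+e$ tokens and carries a $(b+e,c_i)$-restriction for $i=1,2,3$. Assume $c_i\ge0$, any two of $c_1,c_2,c_3$ have sum at least $b$, and $c_1+c_2+c_3\ge b+e$. Then Painter can colour $v$ exactly $b$ times while obeying all three restrictions.
\end{lemma}

\begin{proof}
Let $\tau_i=\max\{b-c_i,0\}$. Any two of these numbers have sum at most $b$. A round of $v$ is \emph{$i$-free} if the $i$th restriction does not mark it. There are at least $b$ such rounds. The index $i$ is \emph{active} as long as $v$ has been coloured in fewer than $\tau_i$ of the $i$-free rounds. Painter colours $v$ if one of the following holds, and otherwise skips the round:
\begin{enumerate}
\item[(i)] the round is free for two active indices;
\item[(ii)] the round is $i$-free for an active $i$, and $c_i$ of the $i$-free rounds have been skipped;
\item[(iii)] $b+e$ rounds have been skipped.
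\end{enumerate}
By (ii), $v$ is coloured in at least $\tau_i$ of the $i$-free rounds. By (iii), it is coloured at least $b$ times. So it suffices to show that it is coloured at most $b$ times.

Assume not. Then fewer than $b+e$ rounds are skipped, and (iii) never applies. If (ii) ever applies to $i$, then $c_i$ of the $i$-free rounds were skipped while $i$ was active. By (i), no round is counted in this way for two indices. As $c_1+c_2+c_3\ge b+e$, there is an index, say $3$, to which (ii) never applies. Thus every round in which $v$ is coloured is free for an active index in $\{1,2\}$. There are at most $\tau_1+\tau_2\le b$ such rounds in which $v$ is coloured, a contradiction.
\end{proof}

\begin{theorem}\label{thm-online}
Assume (\ref{eq-e}) and $b\le2e$. Then $T_1$ and $T_2$ are online good for $(a,b)$.
\end{theorem}

\begin{proof}
Let $t,t'$ satisfy (\ref{eq-adm}), and write $g=g_t$. If $j=1$, let $f$ be the $t'$-function with $f(v_0)=b+t'$ and $f(v_3)=b$. If $j=2$, let $f(v_0)=b$ and $f(v_5)=b+t'$.

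For a vertex $y\ne x$ of the path $T_j-u'$, let $y^+$ be its neighbour on the path in the direction of $x$. Starting from the ends, we let each $y$ impose a restriction on $y^+$.
\begin{itemize}
\item An end $y$ imposes an $(f(y),f(y)-b)$-restriction. A round of $y^+$ is marked if it is a round of $y$.
\item Any other vertex $y$, carrying an $(\ell,c)$-restriction, imposes an $(a-\ell,\,a-\ell-g(y)+c)$-restriction. A round of $y^+$ is marked if it is one of the first $a-\ell$ unmarked rounds of $y$.
\end{itemize}
The parameters on the two sides of $x$ are as follows. The last entry of each chain is a restriction at $x$.
\[
\begin{array}{c|l|l}
&\text{from }v_0&\text{from }v_{2j+1}\\ \hline
j=1&(b+t',t')&(b,0)\to(b+e,e-t)\\
j=2&(b,0)\to(b+e,e)&(b+t',t')\to(b+e-t',e)\to(b+t',e+t'-t)
\end{array}
\]

A vertex $y\ne x$ is \emph{ready} in a round if it is selected, has fewer than $g(y)$ colours, and can be coloured without violating its restriction (if it has one). A round of $u'$ is \emph{quiet} if $w$ is not ready. We put a third restriction at $x$, with parameters $(b+e,e)$. It marks a round of $x$ if it is one of the first $b+e$ quiet rounds.

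So $x$ carries three restrictions, each marking at most $b+e$ rounds. The triple $(c_1,c_2,c_3)$ is $(t',e-t,e)$ if $j=1$, and $(e,e+t'-t,e)$ if $j=2$. By (\ref{eq-adm}), $c_1+c_2\ge b$. Each of the other two pair sums is at least $c_1+c_2$ or equals $2e\ge b$. Hence Lemma \ref{lem-three} applies.

In each round, Painter first decides on $x$ by Lemma \ref{lem-three}. Moving outwards along the path, he colours $y$ if it is ready and $y^+$ is not coloured in this round. Last, he colours $u'$ if it is ready and neither $x$ nor $w$ is coloured. All restrictions are obeyed, and $x$ gets $b$ colours.

An end $y$ is blocked by $y^+$ at most $f(y)-b$ times, so it gets $b$ colours. Suppose another vertex $y\ne x$ of the path, carrying an $(\ell,c)$-restriction, ends with fewer than $g(y)$ colours. If it got fewer than $c$ colours in marked rounds, then it was ready in all its rounds, and got at least $a-g(y^+)\ge g(y)$ colours. Otherwise it got $c$ colours in marked rounds, and the restriction at $y^+$ gives it at least $g(y)-c$ colours in unmarked rounds. Both are contradictions.

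It remains to consider $u'$. If there are at least $b+e$ quiet rounds, then $u'$ is blocked in at most $e$ of the first $b+e$ of them, so it gets $b$ colours. Assume there are fewer. The vertex $w$ blocks $u'$ at most $b$ times. If $u'$ is blocked by $x$ alone, then $u$ is not coloured, so $w$ is not ready and the round is quiet. This happens at most $e$ times. As $a-b-e=b$, the vertex $u'$ gets $b$ colours.
\end{proof}

Theorem \ref{thm-online} will cover $\frac52\le r<3$. For $3<r<\frac72$ we use a different construction, based on triangles.

\begin{proposition}\label{pro-three}
For every rational $r$ with $3<r<\frac72$, there is a graph $G_r$ which is $(a,b)$-paintable if $\frac ab\ge r$, and is not $(a,b)$-colourable if $\frac ab<r$.
\end{proposition}

\begin{proof}
Write $r=3+\frac nq$. In this proof, $e=a-3b$. The numbers in (\ref{eq-j}) satisfy $j_k\ge2$. Let $N=q-n$, and divide $\{1,\ldots,N\}$ into consecutive intervals of lengths $j_1-1,\ldots,j_n-1$. The first index of each interval is called \emph{special}. To construct $G_r$, start with vertices $o,x_0,\ldots,x_N$ and the edge $ox_N$, and add the following.
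\begin{itemize}
\item For $1\le i\le N$, a triangle $x_iy_iy_i'$ and the edges $x_{i-1}y_i$, $oy_i'$.
\item For each special $i$, a triangle $z_iz_i'z_i''$ and the edges $z_ix_{i-1}$, $z_iy_i$, $oz_i'$, $oz_i''$.
\end{itemize}
Below, the vertices $z_i,z_i',z_i''$ are ignored when $i$ is not special.

Let $\phi$ be an $(a,b)$-colouring, and put $\alpha(v)=|\phi(v)\cap\phi(o)|$. The sum of $\alpha$ over a clique is at most $b$, and its sum over a triangle is at least $3b-(a-b)=b-e$. Hence $\alpha(z_i)\ge b-e$ and $\alpha(x_i)\ge b-e-\alpha(y_i)$. It follows that $\alpha(x_i)\ge\alpha(x_{i-1})-e$ for all $i$, and $\alpha(x_i)\ge\alpha(x_{i-1})-e+(b-e)$ for special $i$. Therefore
\[
0=\alpha(x_N)\ge-Ne+n(b-e)=nb-qe,
\]
that is, $\frac ab\ge r$.

Conversely, assume $qe\ge nb$. We may assume that $e\le b$. Let $\beta_0=0$, and for $i\ge1$ let
\[
d_i=\begin{cases}\beta_{i-1}+b-e,&\text{if $i$ is special},\\ \beta_{i-1},&\text{otherwise},\end{cases}
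\qquad\beta_i=\max\{d_i-e,0\}.
\]
Across the $k$th interval, a value $\beta$ is changed to $\max\{\beta+b-j_ke,0\}$. So the value at the end of this interval is at most the number $t_k$ of Lemma \ref{lem-t}. Thus $\beta_N=0$, $\beta_{i-1}<e$ for special $i$, and $\beta_i\le d_i\le b$ for all $i$.

We declare vertices \emph{urgent} or \emph{protected} in certain rounds. The vertex $o$ is urgent in its first $b$ rounds, and $x_0$ is never urgent. For $i=1,\ldots,N$ in turn:
\begin{itemize}
\item $z_i'$ is protected in the first $a-b$ of its rounds in which $o$ is not urgent;
\item $z_i$ is urgent in the first $b-e$ of its rounds in which $z_i'$ is not protected and $x_{i-1}$ is not urgent;
\item $y_i$ is protected in the first $a-d_i$ of its rounds in which neither $x_{i-1}$ nor $z_i$ is urgent;
\item $x_i$ is urgent in the first $\beta_i$ of its rounds in which $y_i$ is not protected.
\end{itemize}
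These labels are known as soon as Lister has moved. Each of the four stated numbers of rounds is reached, since at most $b$, $a-b+e$, $d_i$ and $a-d_i$ rounds are excluded, respectively. Let $\mu(v)\le b$ be the total number of rounds in which $v$ is urgent. As $\beta_N=0$, the urgent vertices of a round are independent.

In each round, Painter first colours the urgent vertices. He then goes through $x_i,y_i',y_i,z_i,z_i'',z_i'$ for $i=N,\ldots,1$, and finally $x_0$. He colours a selected non-urgent vertex $v$ if no neighbour has been coloured in this round, and $v$ has been coloured in fewer than $b-\mu(v)$ non-urgent rounds.

No vertex gets more than $b$ colours, and $o$ gets $b$ colours. A vertex can only be blocked by a neighbour which precedes it or is urgent. Each vertex $v$ other than $o$, the $y_i$ and the $z_i'$ has at most two neighbours that can ever block it. So it has at least $a-2b-\mu(v)\ge b-\mu(v)$ rounds in which it is neither urgent nor blocked, and it gets $b$ colours. In its protected rounds, $y_i$ is blocked at most $b$ times by $y_i'$, at most $b-\beta_i$ times by $x_i$, and by no other vertex. This leaves at least $a-d_i-2b+\beta_i\ge b$ rounds. Similarly, in its protected rounds, $z_i'$ is blocked at most $b$ times by $z_i''$ and at most $e$ times by $z_i$. This leaves at least $a-2b-e=b$ rounds. So Painter wins.
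\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-main}.}
Let $G_2=K_2$ and $G_3=K_3$. For $2<r<3$, take the planar graph of Section \ref{sec-construct}. Property (1) is Lemma \ref{lem-lower}. Assume $\frac ab\ge r$ and, without loss of generality, (\ref{eq-e}). If $r<\frac52$, then $j_k\ge2$ for all $k$, and (2) follows from Theorem \ref{thm-good} and Lemma \ref{lem-reduce}. If $r\ge\frac52$, then $j_k\in\{1,2\}$ and $b\le2e$. So (3), and hence (2), follows from Theorem \ref{thm-online} and Lemma \ref{lem-reduce}. For $3<r<\frac72$, use Proposition \ref{pro-three}.

For $r\ge\frac72$, let $G_r$ be obtained from $G_{r-1}$ by adding a vertex $v$ adjacent to all other vertices. An $(a,b)$-colouring of $G_r$ gives an $(a-b,b)$-colouring of $G_{r-1}$, so (1) follows by induction. If $\frac ab\ge r$, Painter colours $v$ alone in its first $b$ rounds. Every other vertex has at least $a-b$ rounds besides these. In those rounds Painter follows his strategy for the $(a-b,b)$-painting game on $G_{r-1}$. This proves (3) and (2).
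\hfill\rule{3mm}{3mm}

\section{Open problems}\label{sec-open}

What remains of the conjecture of Xu and Zhu is the following.

\begin{question}
Is every rational $r$ with $2<r<\frac52$ the strong fractional paint number of a graph?
\end{question}

Odd cycles give the values $2+\frac1q$ \cite{XZ}. The proof of Theorem \ref{thm-good} does not carry over to the game, because Lemma \ref{lem-sign} needs to know all the colours in advance. By Lemma \ref{lem-reduce}, a positive answer to the next question would suffice.

\begin{question}
Is $T_j$ online good for $(a,b)$ whenever $j\ge2$ and $2b<a\le3b$?
\end{question}

\end{document}
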